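\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
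\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Linearization for maximal parabolic Lie algebras]{Poisson linearization, elliptic curves and associative Yang-Baxter equations for maximal parabolic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weinstein's linearization problem asks for which Lie algebras every Poisson structure with that linear part is linearizable. We solve it for the maximal parabolic subalgebras of $\fsl_n(\CC)$: the only ones with this property are the affine algebras treated by Dufour and Zung. For each of the others, the elliptic solution of the scalar associative Yang-Baxter equation yields a family of pairwise non-isomorphic Poisson structures, indexed by the Weierstrass cubics. For $n\geq5$ we show that this family is complete, both formally and analytically. Thus a Poisson germ with such a linear part is classified by two numbers $g_2$ and $g_3$, which appear in degrees five and seven. In particular, a Frobenius Lie algebra can be rigid and complete and still fail to have the linearization property.
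\end{abstract}

\subjclass[2020]{53D17, 17B63, 17B56, 17B38, 33E05}
\keywords{Poisson structure; linearization; Frobenius Lie algebra; parabolic subalgebra; associative Yang-Baxter equation; elliptic curve}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

This paper classifies the Poisson structures whose linear part is a maximal parabolic subalgebra of $\fsl_n$, using the associative Yang-Baxter equation, Lie algebra cohomology and a reduction to diagonal matrices.

\subsection{The linearization problem}

By Weinstein's splitting theorem~\cite{We}, the local study of a Poisson structure reduces to the case of a point where it vanishes. The linear part at such a point is the Lie-Poisson structure on the dual of a Lie algebra $\fg$. One calls $\fg$ formally (resp. analytically) {\bf nondegenerate} if every formal (resp. analytic) Poisson structure with linear part $\fg$ is isomorphic to its linear part. The problem of finding the nondegenerate Lie algebras goes back to~\cite{We}; see~\cite{DZ2,FM} for surveys.

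Semisimple Lie algebras are formally nondegenerate by~\cite{We} and analytically so by a theorem of Conn~\cite{Co}. Far less is known about other Lie algebras. Dufour and Molinier~\cite{DM} settled the products of copies of $\aff(1)$. Dufour and Zung~\cite{DZ1} proved that $\aff(n)=\gl_n\ltimes\CC^n$ is formally and analytically nondegenerate for every $n$, using the Levi decomposition of Poisson structures~\cite{Zu}. Formal nondegeneracy follows whenever $H^2(\fg,S^N\fg)=0$ for all $N\geq2$. The same groups govern the deformations of the enveloping algebra~\cite{BMP}.

\subsection{Frobenius and parabolic Lie algebras}

The algebra $\aff(n)$ is Frobenius, that is, it has an open coadjoint orbit, and Dufour and Zung pointed to Frobenius Lie algebras as a likely source of further nondegenerate examples. The first candidates are the subalgebras
$$\fp(a,b)\subset\fsl_{a+b}(\CC)$$
of block upper triangular matrices with two diagonal blocks of sizes $a$ and $b$. Indeed $\fp(1,n)\cong\fp(n,1)\cong\aff(n)$, and $\fp(a,b)$ is Frobenius exactly when $a$ and $b$ are coprime~\cite{DK,El}. All these algebras are rigid and complete. To our knowledge, their nondegeneracy has not been decided for any $a,b\geq2$.

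We show that it fails in all these cases, and we determine the obstruction.

\begin{thm}\label{thm:main}
Let $a,b\geq2$. For each $g=(g_2,g_3)\in\CC^2$, Eq.~\eqref{eq:ell} below defines a germ $\pi_g$ of holomorphic Poisson structure with linear part $\fp(a,b)$. The structure $\pi_0$ is linear, and the following statements hold.
\begin{enumerate}
\item\label{it:m1} If $g\neq g'$, then $\pi_g$ and $\pi_{g'}$ are not formally isomorphic.
\item\label{it:m2} If $a+b\geq5$, then every formal Poisson structure with linear part $\fp(a,b)$ is formally isomorphic to some $\pi_g$.
\item\label{it:m3} If $a+b\geq5$, then every germ of holomorphic Poisson structure with linear part $\fp(a,b)$ is holomorphically isomorphic to some $\pi_g$.
\end{enumerate}
\end{thm}

With~\cite{DZ1}, this solves the linearization problem for all maximal parabolic subalgebras of $\fsl_n$ (Corollary~\ref{cor:lin}). We do not treat other parabolic subalgebras, and for $a=b=2$ we do not claim that the family $\pi_g$ is complete.

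The ingredients of $\pi_g$ have a history. It is built from the Kronecker function, whose three-term identity is the scalar associative Yang-Baxter equation (AYBE) with parameters studied by Polishchuk~\cite{Po}. Quadratic Poisson brackets were obtained from solutions of that equation in~\cite{ORS}. The restriction of $\pi_g$ to diagonal matrices has the shape of Felder's elliptic dynamical $r$-matrix~\cite{EV,Fe}, and is akin to the brackets of Feigin and Odesskii~\cite{FO}. The closest precedent for the classification is the work of Lekili and Perutz~\cite{LP1,LP2}. They showed that Weierstrass cubics classify the minimal $A_\infty$-structures on the graded Frobenius algebra $A\ltimes A^*[-1]$, where $A$ is the algebra of upper triangular $2\times2$ matrices. The two parameters occur in the operations $m_6$ and $m_8$, matching our degrees five and seven. Our proofs do not depend on these works. What is new here is that both parameters remain invariants of a finite-dimensional Poisson germ, and that there are no further invariants.

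\subsection{Outline of the paper}

The argument is organized as follows.
$$
\xymatrix@C=3.2em{
\txt{elliptic solution\\ of the AYBE}\ar@{=>}[r]^-{\S\ref{sec:ell}}
&\txt{brackets on\\ the cross-section}\ar@{<=>}[r]^-{\S\ref{sec:levi}}\ar@{=>}[d]_-{\S\ref{sec:coh}}
&\txt{Poisson structures\\ in Levi form}\ar@{=>}[d]^-{\S\ref{ss:an}}\\
&\txt{Poisson\\ cohomology}\ar@{=>}[r]^-{\S\ref{ss:formal}}
&\txt{formal and analytic\\ classification}}
$$

In Section~\ref{sec:levi}, we restrict equivariant brackets to a cross-section and turn the Jacobi identity into four families of scalar equations (Proposition~\ref{pro:jac}). In Section~\ref{sec:ell}, we solve these equations by elliptic functions (Theorem~\ref{thm:ell}). In Section~\ref{sec:coh}, we linearize the same equations and compute the Poisson cohomology up to degree two (Theorem~\ref{thm:coh}). Section~\ref{sec:class} contains the proof of Theorem~\ref{thm:main} and its consequences.

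\smallskip
\noindent{\bf Notations.} The base field is $\CC$, and $a,b\geq2$ are fixed. The letters $h,i,j$ range over $\{1,\dots,a\}$, and $k,l,m$ over $\{1,\dots,b\}$. The degree of a multivector field is the polynomial degree of its coefficients.

\section{Poisson structures in Levi form and their cross-sections}\label{sec:levi}

In this section, we single out the brackets that are linear along a Levi subalgebra and describe them by functions of the eigenvalues of two matrices.

\subsection{The Levi form}

Let $V=\CC^a\otimes\CC^b$. The Lie algebra $(\gl_a\oplus\gl_b)\ltimes V$ has a basis $X_{ij},Y_{kl},Z_{ik}$ in which the nonzero brackets are
\begin{equation}\label{eq:lin}
\begin{aligned}
\{X_{ij},X_{i'j'}\}&=\delta_{ji'}X_{ij'}-\delta_{j'i}X_{i'j},&\quad \{X_{ij},Z_{i'k}\}&=\delta_{ji'}Z_{ik},\\
\{Y_{kl},Y_{k'l'}\}&=\delta_{lk'}Y_{kl'}-\delta_{l'k}Y_{k'l},&\quad \{Y_{kl},Z_{ik'}\}&=\delta_{lk'}Z_{ik}.
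\end{aligned}
\end{equation}
The map $X_{ij}\mapsto E_{ij}$, $Y_{kl}\mapsto-E_{a+l,a+k}$, $Z_{ik}\mapsto E_{i,a+k}$ identifies it with the block upper triangular matrices, and sends $\tr X-\tr Y$ to the identity matrix. Hence $\fp=\fp(a,b)$ is its quotient by $\tr X-\tr Y$, and
$$\fp^*=\{(X,Y,Z)\in\gl_a\times\gl_b\times V\mid \tr X=\tr Y\}.$$
We write $\pi_0$ for the Poisson structure \eqref{eq:lin} on $\fp^*$, and put $\tau=\tr X=\tr Y$. Then
$$\fp=\fl\ltimes\fn,\qquad \fl=\fs\oplus\CC\tau,\qquad \fs=\fsl_a\oplus\fsl_b,$$
where $\fn$ is spanned by the $Z_{ik}$, and $\{\tau,Z_{ik}\}=Z_{ik}$. The Hamiltonian vector fields of $\fl$ generate the action of $L=GL_a\times GL_b$ by conjugation on $(X,Y)$ and by the standard action on $Z\in V$.

\begin{defi}
A multivector field on $\fp^*$ is called {\bf relative} if it is $L$-invariant and involves only the directions $\pa/\pa Z_{ik}$. A bivector field is in {\bf Levi form} if it equals $\pi_0+\mu$ with $\mu$ relative.
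\end{defi}

Coefficients may be polynomials, convergent series or formal series, over $\CC$ or over $\CC[\vep]/(\vep^2)$. By invariance under $\tau$, the coefficients of a relative $j$-vector field are homogeneous of degree $j$ in $Z$.

The polynomial multivector fields of degree $N$, with the differential $[\pi_0,\cdot\,]$, form the Chevalley-Eilenberg complex of $\fp$ with values in $S^N\fp$. The relative ones form a subcomplex, whose cohomology is
$$H^j_N:=H^j(\fn,S^N\fp)^{\fl}.$$

\subsection{The cross-section}

Let $\Sigma\subset\fp^*$ be the set where $X=\operatorname{diag}(x_1,\dots,x_a)$ and $Y=\operatorname{diag}(y_1,\dots,y_b)$ have simple spectrum. Since $L\cdot\Sigma$ is dense, a relative multivector field is determined by its coefficients on $\Sigma$. Put
$$\ft=\Big\{(x,y)\ \Big|\ \sum x_i=\sum y_k\Big\},\qquad W=S_a\times S_b.$$

A pair $s=(i,k)$, also written $ik$, is called a {\bf cell}, with row $i$ and column $k$. It defines a constant vector field
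$$\pa_s=\frac{\pa}{\pa x_i}+\frac{\pa}{\pa y_k}$$
on $\ft$. Regard cells as the edges of the complete bipartite graph on rows and columns. If a set of cells forms a connected spanning subgraph, then the corresponding $\pa_s$ span $\ft$. For $s=ik$ and $t=jl$, we put $s'=jk$ and $t'=il$. Note that $\pa_s+\pa_t=\pa_{s'}+\pa_{t'}$. We call $s$ and $t$ {\bf opposite} if $i\neq j$ and $k\neq l$.

The monomials with the same weight as $Z_sZ_t$ under the diagonal torus are $Z_sZ_t$ and $Z_{s'}Z_{t'}$. So a relative bivector field $\mu$ satisfies
$$\mu(dZ_s,dZ_t)|_\Sigma=A_{st}Z_sZ_t+B_{st}Z_{s'}Z_{t'},$$
where we take $B_{st}=0$ unless $s$ and $t$ are opposite. The families $A$ and $B$ of functions on $\ft$ are antisymmetric and $W$-equivariant, and they have no poles. We put $\alpha=\alpha^0+A$ and $\beta=\beta^0+B$, where for $i\neq j$ and $k\neq l$,
$$\alpha^0_{ik,jk}=\frac1{x_i-x_j},\qquad \alpha^0_{ik,il}=\frac1{y_k-y_l},\qquad \beta^0_{ik,jl}=\frac1{x_i-x_j}+\frac1{y_k-y_l},$$
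and the other components of $\alpha^0$ and $\beta^0$ vanish.

\begin{lem}\label{lem:dirac}
The bivector field $\pi=\pi_0+\mu$ is Poisson if and only if the following bracket on $\Sigma$ satisfies the Jacobi identity for the functions $Z_s$:
\begin{equation}\label{eq:cross}
\{f,f'\}_\Sigma=0,\qquad\{f,Z_s\}_\Sigma=(\pa_sf)Z_s,\qquad \{Z_s,Z_t\}_\Sigma=\alpha_{st}Z_sZ_t+\beta_{st}Z_{s'}Z_{t'}.
\end{equation}
Here $f$ and $f'$ are functions of $(x,y)$.
\end{lem}

\begin{proof}
We use the Dirac bracket. For a function $f$ on $\fp^*$, put
$$\tilde f=f-\sum_{i\neq j}\frac{\{f,X_{ji}\}X_{ij}}{X_{ii}-X_{jj}}-\sum_{k\neq l}\frac{\{f,Y_{lk}\}Y_{kl}}{Y_{kk}-Y_{ll}}.$$
On $\Sigma$, the only nonzero brackets among the off-diagonal entries are $\{X_{ij},X_{ji}\}=x_i-x_j$ and $\{Y_{kl},Y_{lk}\}=y_k-y_l$. It follows that $\{\tilde f,\cdot\,\}$ is tangent to $\Sigma$. Hence
$$\{f,f'\}_\Sigma:=\{\tilde f,\tilde f'\}|_\Sigma=\{\tilde f,f'\}|_\Sigma$$
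depends only on the restrictions of $f$ and $f'$. By Eq.~\eqref{eq:lin}, this is the bracket \eqref{eq:cross}.

Let $J$ be the Jacobiator of $\pi$. It is a relative trivector field, because the Hamiltonian vector fields of $\fl$ preserve $\pi$. By the tangency just noted, the Jacobiator of $\{\,,\}_\Sigma$ on $(f,f',f'')$ is $J(d\tilde f,d\tilde f',d\tilde f'')|_\Sigma$. Along $\Sigma$, the form $d\tilde f-df$ is a combination of the $dX_{ij}$ and $dY_{kl}$, so the tildes can be dropped. Finally, $J$ vanishes if and only if its coefficients vanish on $\Sigma$.
\end{proof}

We next describe the coordinate changes that preserve the Levi form. An $L$-equivariant function $\varphi(X,Y)$ with values in $\End V$ is diagonal on $\Sigma$. Its diagonal entries form a $W$-equivariant family $(\varphi_s)$ of functions on $\ft$.

Every such family arises in this way, whether polynomial, convergent or formal. Indeed, $\varphi_{11}$ is invariant under $S_{a-1}\times S_{b-1}$, so it can be written as $\sum_{p<a,\,q<b}\psi_{pq}x_1^py_1^q$ with $W$-invariant $\psi_{pq}$. Expressing the $\psi_{pq}$ through power sums, we take $\varphi=\sum\psi_{pq}X^p\otimes Y^q$.

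Thus the relative vector fields are the $\varphi Z\cdot\pa/\pa Z$, and the relative functions are the $W$-invariant functions on $\ft$. We call $(X,Y,Z)\mapsto(X,Y,e^{\varphi}Z)$ a {\bf gauge transformation}. It preserves the Levi form, and it commutes with passing to $\Sigma$ since it fixes $X$ and $Y$. By Eq.~\eqref{eq:cross}, it acts by
\begin{equation}\label{eq:gauge}
\alpha_{st}\mapsto\alpha_{st}-(\pa_s\varphi_t-\pa_t\varphi_s),\qquad\beta_{st}\mapsto\beta_{st}\,e^{\varphi_s+\varphi_t-\varphi_{s'}-\varphi_{t'}}.
\end{equation}
In particular, gauge transformations do not change the products
\begin{equation}\label{eq:inv}
\mathcal F_{ij;kl}=\beta_{ik,jl}\,\beta_{il,jk},\qquad i\neq j,\ k\neq l.
\end{equation}
These products are symmetric in $i,j$ and in $k,l$.

For an alternating family $\omega_{s_1\dots s_q}$ of functions on $\ft$, put
$$(d\omega)_{s_0\dots s_q}=\sum_{p=0}^q(-1)^p\pa_{s_p}\omega_{s_0\dots\widehat{s_p}\dots s_q}.$$

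\begin{lem}\label{lem:poin}
We have $d^2=0$. There is a $W$-equivariant operator $\kappa$, which raises the polynomial degree by one and preserves convergence, such that $d\kappa\omega+\kappa d\omega=\omega$ whenever $\omega$ vanishes at the origin.
\end{lem}

\begin{proof}
Let $E$ be the vector space with basis the cells. Split the surjection $E\to\ft$, $s\mapsto\pa_s$, equivariantly as $E=\ft\oplus E_0$. The complex becomes the de Rham complex of $\ft$ tensored with $\Lambda E_0^*$, and we take for $\kappa$ the radial homotopy.
\end{proof}

\subsection{The Jacobi identity}

We call a set $\{ik,il,jk\}$, with $i\neq j$ and $k\neq l$, a {\bf hook}. For opposite cells $t,w$ and any cell $s$, put
$$\Gamma_s(t,w)=\alpha_{st'}+\alpha_{sw'}-\alpha_{st}-\alpha_{sw},$$
where $t',w'$ are the other two corners of the rectangle spanned by $t,w$.

\begin{pro}\label{pro:jac}
A bivector field in Levi form is Poisson if and only if the following equations hold, together with the version of {\rm(J3)} in which rows and columns are interchanged. Different letters denote different indices.
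\begin{itemize}
\item[(J1)] $(d\alpha)_{ik,il,jk}=\mathcal F_{ij;kl}$, and $(d\alpha)_{stw}=0$ if $\{s,t,w\}$ is not a hook.
\item[(J2)] $\pa_s\beta_{tw}=\beta_{tw}\Gamma_s(t,w)$, if $t,w$ are opposite and either $s\in\{t',w'\}$ or $s$ is opposite to both $t$ and $w$.
\item[(J3)] $\pa_{ik}\beta_{il,jm}=\beta_{il,jm}\Gamma_{ik}(il,jm)-\beta_{il,jk}\,\beta_{ik,jm}$.
\item[(J4)] $\beta_{22,33}\beta_{11,32}+\beta_{33,11}\beta_{22,13}+\beta_{11,22}\beta_{33,21}=0$, for any three rows and any three columns, labelled $1,2,3$.
\end{itemize}
\end{pro}

\begin{proof}
For distinct cells $s,t,w$, the Jacobiator of \eqref{eq:cross} is the cyclic sum of
$$-(\pa_s\alpha_{tw})Z_sZ_tZ_w-(\pa_s\beta_{tw})Z_sZ_{t'}Z_{w'}+\alpha_{tw}\{Z_s,Z_tZ_w\}_\Sigma+\beta_{tw}\{Z_s,Z_{t'}Z_{w'}\}_\Sigma.$$
The terms that are quadratic in $\alpha$ cancel. Up to reordering the cells and interchanging rows and columns, there are four cases.

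If the three cells lie in one row, the Jacobiator is $-(d\alpha)_{stw}Z_sZ_tZ_w$.

If $(s,t,w)=(ik,il,jk)$, it is
$$\big(\mathcal F_{ij;kl}-(d\alpha)_{stw}\big)Z_sZ_tZ_w+\big(\beta_{tw}\Gamma_s(t,w)-\pa_s\beta_{tw}\big)Z_{ik}^2Z_{jl}.$$

If $(s,t,w)=(ik,il,jm)$, three monomials occur. The coefficient of $Z_sZ_tZ_w$ is $-(d\alpha)_{stw}$. The coefficient of $Z_{ik}Z_{jl}Z_{im}$ is
$$\beta_{tw}\Gamma_s(t,w)-\pa_s\beta_{tw}-\beta_{il,jk}\beta_{ik,jm}.$$
Up to sign, the coefficient of $Z_{jk}Z_{il}Z_{im}$ is obtained from it by exchanging $k$ and $l$.

If $(s,t,w)=(11,22,33)$, the monomials correspond to the permutations of three letters. The identity has coefficient $-(d\alpha)_{stw}$. The monomial $Z_{11}Z_{23}Z_{32}$ has coefficient $\beta_{tw}\Gamma_s(t,w)-\pa_s\beta_{tw}$, and $Z_{12}Z_{23}Z_{31}$ has the left hand side of (J4) as its coefficient. The other three coefficients follow by relabelling.

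The statement now follows from Lemma~\ref{lem:dirac}.
\end{proof}

\section{The associative Yang-Baxter equation and elliptic Poisson structures}\label{sec:ell}

In this section, we solve the equations of Proposition~\ref{pro:jac} and show that the solution comes from a bracket that is holomorphic at the origin of $\fp^*$.

For $g=(g_2,g_3)\in\CC^2$, let $\sigma$ be the Weierstrass function with these invariants, and put $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$. Thus
$$\sigma(u)=u-\frac{g_2}{240}u^5-\frac{g_3}{840}u^7+\cdots,\qquad\wp(u)=\frac1{u^2}+\frac{g_2}{20}u^2+\frac{g_3}{28}u^4+\cdots.$$
The Taylor coefficients of $\sigma$ are polynomials in $g$, so singular cubics are included. The {\bf Kronecker function}
$$\Phi(u,v)=\frac{\sigma(u+v)}{\sigma(u)\sigma(v)}$$
is symmetric, satisfies $\Phi(-u,-v)=-\Phi(u,v)$, and obeys the identities
\begin{align}
\Phi(u,v)\Phi(u',v')&=\Phi(u-u',v)\Phi(u',v+v')+\Phi(u'-u,v')\Phi(u,v+v'),\label{eq:K1}\\
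\Phi(u,v)\Phi(u,v')&=\Phi(u,v+v')\big(\zeta(u)+\zeta(v)+\zeta(v')-\zeta(u+v+v')\big),\label{eq:K2}\\
\Phi(u,v)\Phi(u,-v)&=\wp(u)-\wp(v).\label{eq:K3}
\end{align}
Eq.~\eqref{eq:K1} is the scalar AYBE~\cite{Po}. It is a form of the three-term identity for $\sigma$~\cite[Ch.~XX]{WW}, and the other two identities are limits of it.

Let $\lambda(u)=\log(\sigma(u)/u)$, and define
$$\rho(u,v)=\Phi(u,v)-\frac1u-\frac1v=\frac{u+v}{uv}\Big(e^{\lambda(u+v)-\lambda(u)-\lambda(v)}-1\Big).$$
The exponent is divisible by $uv$, so $\rho$ is holomorphic near the origin. It is odd and symmetric, and $\rho(0,v)=\zeta(v)-1/v$.

Let $X_1,X_2$ and $Y_1,Y_2$ be the commuting operators given by $X$ and $Y$ on the four factors of $(\CC^a)^{\otimes2}\otimes(\CC^b)^{\otimes2}$. Let $\check Z$ be the element of this space with components $\check Z_{ij,kl}=Z_{jk}Z_{il}$. We define $\pi_g$ by keeping the brackets \eqref{eq:lin} and setting
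\begin{equation}\label{eq:ell}
\{Z_{ik},Z_{jl}\}=\big(\rho(X_1-X_2,\,Y_1-Y_2)\,\check Z\big)_{ij,kl}.
\end{equation}
This is antisymmetric because $\rho$ is odd, and it is $L$-equivariant. So $\pi_g$ is a holomorphic bivector field in Levi form. From the expansion of $\sigma$, we obtain
\begin{equation}\label{eq:exp}
\pi_g=\pi_0+g_2\mu_5+g_3\mu_7+(\text{terms of degree}\geq9),
\end{equation}
where $\mu_5$ and $\mu_7$ have degrees $5$ and $7$ and do not depend on $g$. The terms of degree at least $9$ vanish to second order at $g=0$.

\begin{thm}\label{thm:ell}
For every $g\in\CC^2$, the bivector field $\pi_g$ is Poisson. Its invariants \eqref{eq:inv} are
$$\mathcal F_{ij;kl}=\wp(x_i-x_j)-\wp(y_k-y_l).$$
\end{thm}

\begin{proof}
Write $u=x_i-x_j$ and $v=y_k-y_l$. By Eq.~\eqref{eq:ell},
$$\alpha_{ik,jk}=\zeta(u),\qquad\alpha_{ik,il}=\zeta(v),\qquad\alpha_{ik,jl}=0,\qquad\beta_{ik,jl}=\Phi(u,v).$$
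The formula for $\mathcal F$ is Eq.~\eqref{eq:K3}. We check the equations of Proposition~\ref{pro:jac}.

(J1). For distinct cells, $\pa_s\alpha_{tw}$ can be nonzero only if they form a hook. On a hook,
$$(d\alpha)_{ik,il,jk}=-\pa_{il}\zeta(u)+\pa_{jk}\zeta(v)=\wp(u)-\wp(v).$$

(J2). If $s$ is opposite to both $t$ and $w$, both sides vanish. If $(s,t,w)=(ik,il,jk)$, then
$$\pa_s\log\beta_{tw}=(\pa_u+\pa_v)\log\Phi(u,-v)=-\zeta(u)-\zeta(v)=\Gamma_s(t,w).$$

(J3). Put $v_1=y_l-y_k$ and $v_2=y_k-y_m$. Then $\Gamma_{ik}(il,jm)=\zeta(v_1)+\zeta(v_2)$ and
$$\pa_{ik}\beta_{il,jm}=\Phi(u,v_1+v_2)\big(\zeta(u+v_1+v_2)-\zeta(u)\big).$$
So (J3) is Eq.~\eqref{eq:K2}. The version with rows and columns interchanged follows from the symmetry of $\Phi$.

(J4). This is Eq.~\eqref{eq:K1} for $(u,v,u',v')=(x_1-x_3,\ y_1-y_2,\ x_2-x_3,\ y_2-y_3)$.
\end{proof}

\section{The Poisson cohomology}\label{sec:coh}

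In this section, we compute $H^j(\fp,S^N\fp)$ for $j\leq2$. The main step is to find all first order deformations of the invariants \eqref{eq:inv}.

\subsection{Degrees zero and one}

\begin{lem}\label{lem:low}
We have $H^0_N=0$ for $N\geq1$, and $H^1_N=0$ for all $N$.
\end{lem}

\begin{proof}
A relative function $\psi$ has coboundary $\pm d\psi$, by Eq.~\eqref{eq:cross}. So it is a cocycle only if it is constant.

A relative vector field of degree $N\geq1$ is given by a family $\varphi$ of degree $N-1$, and there is none for $N=0$. If it is a cocycle, then $d\varphi=0$ by Eq.~\eqref{eq:gauge}. For $N\geq2$, Lemma~\ref{lem:poin} gives $\varphi=d\kappa\varphi$. For $N=1$, the constants $\varphi_s$ are equal by equivariance, so $\varphi$ is a multiple of $d\tau$.
\end{proof}

\subsection{Degree two}

Let $\mu$ be a relative $2$-cocycle of degree $N\geq2$, with components $A$ and $B$ of degree $N-2$. Then $\pi_0+\vep\mu$ is Poisson modulo $\vep^2$. So $\alpha=\alpha^0+\vep A$ and $\beta=\beta^0+\vep B$ satisfy (J1)--(J4) modulo $\vep^2$. With $u=x_i-x_j$ and $v=y_k-y_l$, write
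$$\mathcal F_{ij;kl}=u^{-2}-v^{-2}+\vep F_{ij;kl}.$$
By (J1), $F_{ij;kl}=(dA)_{ik,il,jk}$ is a homogeneous polynomial of degree $\nu:=N-3$. It vanishes when $\mu$ is a relative coboundary, since $\mathcal F$ is gauge invariant.

By Theorem~\ref{thm:ell} and Eq.~\eqref{eq:exp}, $\mu_5$ and $\mu_7$ are cocycles, and
\begin{equation}\label{eq:F57}
F(\mu_5)=\tfrac1{20}(u^2-v^2),\qquad F(\mu_7)=\tfrac1{28}(u^4-v^4).
\end{equation}
Hence their classes in $H^2_5$ and $H^2_7$ are nonzero for all $a,b\geq2$.

For the rest of this subsection, we assume $b\geq3$. Fix two rows $i,j$, and abbreviate
$$\beta_{lm}=\beta_{il,jm},\qquad\mathcal F_{lm}=\beta_{lm}\beta_{ml},\qquad F_{lm}=F_{ij;lm}.$$
For three distinct columns $k,l,m$, put
$$U=\beta_{lk}\beta_{km}\beta_{ml},\qquad U'=\beta_{kl}\beta_{mk}\beta_{lm}.$$
We have $\Gamma_{ik}(im,jl)=-\Gamma_{ik}(il,jm)$. Applying (J3) to both factors of $\mathcal F_{lm}$ therefore gives the first of the equations
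\begin{equation}\label{eq:UU}
U+U'=-\pa_{ik}\mathcal F_{lm},\qquad UU'=\mathcal F_{lk}\mathcal F_{km}\mathcal F_{ml}.
\end{equation}
The second is immediate.

Put $v_1=y_l-y_k$, $v_2=y_k-y_m$ and $v_3=y_m-y_l$. Their sum is zero. Let $e_2,e_3$ be their other elementary symmetric functions. At $\vep=0$ we have $U=\prod(u^{-1}+v_r^{-1})$ and $U'=\prod(u^{-1}-v_r^{-1})$, so
\begin{equation}\label{eq:U0}
(U-U')|_{\vep=0}=\frac{2(u^2+e_2)}{u^2e_3}.
\end{equation}

\begin{lem}\label{lem:shape}
There are constants $c,c'$ such that $F_{ij;kl}=cu^\nu-c'v^\nu$. Moreover, $F=0$ unless $\nu$ is even and nonnegative.
\end{lem}

\begin{proof}
By (J1), the family $dA$ equals $F$ on hooks and vanishes on all other triples. We evaluate $d(dA)=0$ on the quadruples $(ik,il,jk,s)$ with $s=jl$, $s=im$ and $s=jm$. This gives, respectively,
\begin{equation}\label{eq:dd}
(\pa_{ik}+\pa_{il}+\pa_{jk}+\pa_{jl})F_{kl}=0,\qquad\pa_{im}F_{kl}=\pa_{il}F_{km},\qquad\pa_{jm}F_{kl}=-\pa_{il}F_{km}.
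\end{equation}
Thus $F_{kl}$ is killed by $\pa_{ik}+\pa_{jl}$, and by $\pa_{im}+\pa_{jm}$ for every $m\neq k,l$. Interchanging rows and columns, it is also killed by $\pa_{hk}+\pa_{hl}$ for every $h\neq i,j$.

These $a+b-3$ vector fields are linearly independent and kill $u$ and $v$. Since $\dim\ft=a+b-1$, we get $F_{ij;kl}=f(u,v)$ for a polynomial $f$. By equivariance, $f$ does not depend on the indices. By the symmetries of $\mathcal F$, it is even in each variable.

The second equation in \eqref{eq:dd} now reads
$$\pa_uf(u,y_k-y_l)=\pa_uf(u,y_k-y_m).$$
So $\pa_u\pa_vf=0$, and the claim follows from homogeneity.
\end{proof}

\begin{lem}\label{lem:two}
If $N\neq5,7$, then $F=0$. If $N=5$ or $N=7$, then $F$ is a multiple of $u^\nu-v^\nu$.
\end{lem}

\begin{proof}
We may assume that $\nu\geq0$ is even. By Eq.~\eqref{eq:UU},
$$(U-U')^2=(\pa_{ik}\mathcal F_{lm})^2-4\mathcal F_{lk}\mathcal F_{km}\mathcal F_{ml}.$$
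We compare the coefficients of $\vep$. Since $B$ is polynomial, the coefficients of $U$ and $U'$ are regular where $ue_3\neq0$. So by Eq.~\eqref{eq:U0}, the coefficient of $\vep$ on the left vanishes on the quadric $u^2=-e_2$. On this quadric, Lemma~\ref{lem:shape} gives
\begin{equation}\label{eq:quad}
c\nu u^{\nu-4}+\sum_{r=1}^3(cu^\nu-c'v_r^\nu)\prod_{q\neq r}(u^{-2}-v_q^{-2})=0.
\end{equation}

On the quadric, the $v_r$ are the roots of $v^3=u^2v+e_3$. Hence $u^{-2}-v_r^{-2}=e_3/(u^2v_r^3)$, and the product in Eq.~\eqref{eq:quad} equals $v_r^3/(u^4e_3)$. Put $P_n=v_1^n+v_2^n+v_3^n$. Since $P_3=3e_3$, Eq.~\eqref{eq:quad} becomes
\begin{equation}\label{eq:power}
c(\nu+3)u^\nu e_3=c'P_{\nu+3}.
\end{equation}

The functions $u^2$ and $e_3$ are algebraically independent on the quadric. From $P_0=3$, $P_1=0$, $P_2=2u^2$ and the recursion $P_n=u^2P_{n-2}+e_3P_{n-3}$, we find
$$P_3=3e_3,\qquad P_5=5u^2e_3,\qquad P_7=7u^4e_3,\qquad P_9=9u^6e_3+3e_3^3.$$
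For $\nu=0,2,4$, Eq.~\eqref{eq:power} thus says that $c=c'$. For $\nu=0$, this means $F=0$.

All coefficients in the recursion are nonnegative. So for $\nu\geq6$, the monomial $u^{\nu-6}e_3^3$ occurs in $P_{\nu+3}$ with a positive coefficient. This forces $c'=0$, and then $c=0$.
\end{proof}

\begin{lem}\label{lem:inj}
If $F=0$, then $\mu$ is a relative coboundary.
\end{lem}

\begin{proof}
By (J1), $dA=0$. If $N\geq3$, then $A=d\kappa A$. By Eq.~\eqref{eq:gauge}, we can therefore subtract a relative coboundary and assume $A=0$. If $N=2$, then $A$ is constant. Any two cells are exchanged by an element of $W$, so $A=0$ by antisymmetry.

It remains to prove $B=0$. The rational function $G_{lm}=B_{il,jm}/\beta^0_{il,jm}$ is homogeneous of degree $N-1\geq1$. Since $F=0$, we have $G_{ml}=-G_{lm}$. Put $\theta=G_{lk}+G_{km}+G_{ml}$. The coefficient of $\vep$ in the first equation of \eqref{eq:UU} gives
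$$\theta\cdot(U-U')|_{\vep=0}=0,$$
so $\theta=0$.

Divide (J3) by $\beta_{lm}$ and take the coefficient of $\vep$. Since $A=0$, we obtain
$$\pa_{ik}G_{lm}=-\frac{\beta^0_{lk}\beta^0_{km}}{\beta^0_{lm}}\,\theta=0\qquad\text{for all }k\neq l,m.$$
Exchanging $i$ and $j$ gives $\pa_{jk}G_{lm}=0$. In the same way, (J2) shows that $G_{lm}$ is killed by $\pa_{im}$, by $\pa_{jl}$, and by $\pa_{hk}$ for $h\neq i,j$ and $k\neq l,m$.

All these cells together form a connected spanning subgraph. So $G_{lm}$ is constant, and it vanishes because its degree is positive.
\end{proof}

\subsection{The full cohomology}

Combining these lemmas, we obtain

\begin{thm}\label{thm:coh}
Let $a,b\geq2$ and $N\geq1$.
\begin{enumerate}
\item\label{it:c1} $H^0(\fp,S^N\fp)=H^1(\fp,S^N\fp)=0$, and the natural map $H^2_N\to H^2(\fp,S^N\fp)$ is an isomorphism.
\item\label{it:c2} The classes of $\mu_5$ and $\mu_7$ are nonzero.
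\item\label{it:c3} If $a+b\geq5$, then $H^2_5=\CC[\mu_5]$, $H^2_7=\CC[\mu_7]$, and $H^2_N=0$ for all other $N$.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{it:c1} The reductive algebra $\fl$ acts semisimply on $\fn$ and on $S^N\fp$. So the Hochschild-Serre spectral sequence~\cite{HS} for the ideal $\fn$ has $E_2^{p,q}=H^p(\fl,\CC)\otimes H^q_N$. By Lemma~\ref{lem:low}, the rows $q=0$ and $q=1$ vanish. This gives the two vanishing statements, and shows that the restriction $H^2(\fp,S^N\fp)\to H^2_N$ is injective. The natural map is a right inverse of this restriction.

\eqref{it:c2} This follows from Eq.~\eqref{eq:F57}.

\eqref{it:c3} By the symmetry between $X$ and $Y$, we may assume $b\geq3$. There are no relative bivector fields of degree $1$. For $N\geq2$, apply Lemmas~\ref{lem:two} and~\ref{lem:inj} together with Eq.~\eqref{eq:F57}.
\end{proof}

\section{Classification and linearization}\label{sec:class}

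We first deduce the formal classification from Theorem~\ref{thm:coh}. We then show that the normalizing transformation can be chosen convergent.

\subsection{The formal classification}\label{ss:formal}

\begin{pro}\label{pro:formal}
Let $a+b\geq5$, and let $\pi$ be a formal Poisson structure with linear part $\pi_0$. Then a formal diffeomorphism tangent to the identity takes $\pi$ to some $\pi_g$. If $\pi$ is in Levi form, this can be done by a formal gauge transformation with $\varphi(0)=0$.
\end{pro}

\begin{proof}
We argue by induction on $N\geq2$, starting with $g=0$. Suppose that $\pi$ and $\pi_g$ agree in degrees less than $N$. Then the degree $N$ part of $\pi-\pi_g$ is a cocycle.

If $N=5$ or $N=7$, we choose $g_2$ or $g_3$, respectively, so that its class vanishes. This is possible by Theorem~\ref{thm:coh}, and it does not affect lower degrees by Eq.~\eqref{eq:exp}. For the other $N$, the class vanishes already. So the cocycle is the coboundary of a vector field $\xi$ of degree $N$. The flow of $\pm\xi$ removes it without changing lower degrees, and the composite of these flows converges formally.

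If $\pi$ is in Levi form, the cocycles are relative and each $\xi$ can be chosen relative. The flows are then gauge transformations, and so is their composite.
\end{proof}

\begin{lem}\label{lem:aut}
Every automorphism of $\fp$ is the linear part of a formal automorphism of $\pi_g$.
\end{lem}

\begin{proof}
Inner automorphisms lift, by the flows of the $\pi_g$-Hamiltonian vector fields of linear functions. If $a=b$, the swap $X\leftrightarrow Y$, $Z_{ik}\leftrightarrow Z_{ki}$ preserves $\pi_g$, because $\rho$ is symmetric. It suffices to show that these maps generate the automorphism group.

An automorphism $\psi$ preserves $\fn=[\fp,\operatorname{rad}\fp]$. Since $\ad\tau$ is the identity on $\fn$, we have $\psi(\tau)=\tau+z$ with $z\in\fn$. After composing with $\exp(\ad z)$, we may assume that $\psi$ fixes $\tau$. Then it preserves $\fl=\ker\ad\tau$.

Its restriction to $\fs$ preserves the isomorphism class of the module $V$. So this restriction is inner, up to the swap when $a=b$. We may therefore assume that $\psi$ is the identity on $\fl$. By Schur's lemma it is a scalar on $\fn$, so it has the form $\exp(c\ad\tau)$.
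\end{proof}

\begin{pro}\label{pro:uniq}
Let $a,b\geq2$. If $\pi_g$ and $\pi_{g'}$ are formally isomorphic, then $g=g'$.
\end{pro}

\begin{proof}
Suppose $g\neq g'$, and let $N_0\in\{5,7\}$ be the lowest degree in which the two structures differ. By Lemma~\ref{lem:aut}, there is an isomorphism $\Psi$ between them that is tangent to the identity.

Suppose that the lowest nonlinear term $\xi$ of $\Psi$ has degree $N<N_0$. Then $\xi$ is a cocycle. By Theorem~\ref{thm:coh}, it is the $\pi_0$-Hamiltonian vector field of some $f\in S^N\fp$. Composing $\Psi$ with the $\pi_g$-Hamiltonian flow of $\pm f$ removes $\xi$.

So we may assume that $\Psi$ is the identity in degrees less than $N_0$. Then the degree $N_0$ part of $\pi_g-\pi_{g'}$ is a coboundary. But it is a nonzero multiple of $\mu_{N_0}$, which contradicts Theorem~\ref{thm:coh}.
\end{proof}

\subsection{The analytic classification}\label{ss:an}

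We use the analytic Levi decomposition.

\begin{thm}[Zung~\cite{Zu}]\label{thm:zung}
Let $\pi$ be a germ of holomorphic Poisson structure that vanishes at the origin, and let $\fs$ be a Levi subalgebra of its linear part. Then there is a holomorphic change of coordinates, tangent to the identity, after which the brackets of the elements of $\fs$ with all linear functions are given by the linear part of $\pi$.
\end{thm}

This theorem does not linearize the Hamiltonian vector field of $\tau$, which is the purpose of the next lemma.

\begin{lem}\label{lem:anlevi}
Let $a+b\geq5$. Every germ $\pi$ of holomorphic Poisson structure with linear part $\pi_0$ is holomorphically isomorphic to one in Levi form.
\end{lem}

\begin{proof}
We may assume $b\geq3$, and we use the coordinates of Theorem~\ref{thm:zung}. Then $\pi$ is invariant under the linear action of $S=SL_a\times SL_b$. The center of $S$ contains an element that fixes $X$ and $Y$ and multiplies $Z$ by a primitive $b$-th root of unity.

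Let $\fa$ be the ideal generated by the $Z_s$, and $\fm$ the maximal ideal. Comparing eigenvalues of this central element gives
$$\{\fl,Z_s\}\subset\fa,\qquad\{Z_s,Z_t\}\in\fa^2.$$
It also shows that every $S$-invariant series is congruent modulo $\fa^b$ to its restriction to $Z=0$.

\smallskip\noindent
{\it Step 1: a formal Hamiltonian.} By Proposition~\ref{pro:formal}, there is a formal isomorphism $\Psi$ from $\pi$ to some $\pi_g$, tangent to the identity. The inclusion of $\fs$ and the map $\Psi^*|_\fs$ are two homomorphisms from $\fs$ to the Lie algebra $(\fm,\pi)$, and they agree modulo $\fm^2$. Since $H^1(\fs,\fm^N/\fm^{N+1})=0$ for all $N$, they are conjugate by a formally convergent product of Hamiltonian flows. So we may assume that $\Psi^*$ fixes $\fs$ pointwise. Then $\Psi$ is $S$-equivariant, and
$$\Psi^*Z\equiv C(X,Y)Z\pmod{\fa^2}$$
for an invertible matrix $C$.

Let $H$ be the restriction of $\Psi^*\tau$ to $Z=0$. It is $S$-invariant, so it is a formal series in the basic invariants $c_0,\dots,c_{a+b-2}$. These are
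$$c_0=\tau,\qquad\tr X_\circ^r\quad(2\leq r\leq a),\qquad\tr Y_\circ^r\quad(2\leq r\leq b),$$
where the subscript $\circ$ denotes the traceless part. In particular, $H$ Poisson commutes with all functions of $(X,Y)$. Reducing $\{\Psi^*\tau,\Psi^*Z\}=\Psi^*Z$ modulo $\fa^2$, we obtain
\begin{equation}\label{eq:H}
\{H,Z\}\equiv Z\pmod{\fa^2}.
\end{equation}

\smallskip\noindent
{\it Step 2: $H$ converges.} Write $\{c_p,Z\}\equiv\Lambda_pZ$ modulo $\fa^2$, where $\Lambda_p(X,Y)\in\End V$ is holomorphic. Then Eq.~\eqref{eq:H} reads
$$\sum_p\frac{\pa H}{\pa c_p}\Lambda_p=1.$$
The $\Lambda_p$ with $p\neq0$ are the matrices $r(X_\circ^{r-1})_\circ\otimes1$ and $1\otimes r(Y_\circ^{r-1})_\circ$. They are traceless, and they are linearly independent wherever $X$ and $Y$ have simple spectrum. Also $\Lambda_0(0)=1$, so $\Lambda_0$ has nonzero trace near the origin. Hence all the $\Lambda_p$ are generically linearly independent.

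By Cramer's rule, each $\pa H/\pa c_p$, viewed as a formal series in $(X,Y)$, is a quotient of two convergent series. It is therefore convergent, since the formal series are faithfully flat over the convergent ones. Thus $dH$ converges, and so does $H$.

\smallskip\noindent
{\it Step 3: new coordinates.} The holomorphic vector field $\{H,\cdot\,\}$ kills $X$ and $Y$. By Eq.~\eqref{eq:H}, it is a family of vector fields on $V$, depending on $(X,Y)$, whose linear part is the identity. By Poincar\'e's linearization theorem with parameters, there is a unique holomorphic map $Z'\equiv Z\pmod{\fa^2}$ with $\{H,Z'\}=Z'$. By uniqueness, $Z'$ is $S$-equivariant.

Replace the coordinates $\tau$ and $Z$ by $H$ and $Z'$. Then all brackets with elements of $\fl$ are those of $\pi_0$. The Hamiltonian vector fields of $\fl$ preserve both $\pi$ and $\pi_0$, so $\pi-\pi_0$ is relative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
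The structures $\pi_g$ are Poisson by Theorem~\ref{thm:ell}. Items~\eqref{it:m1} and~\eqref{it:m2} are Propositions~\ref{pro:uniq} and~\ref{pro:formal}.

For Item~\eqref{it:m3}, Lemma~\ref{lem:anlevi} allows us to assume that $\pi$ is in Levi form. By Proposition~\ref{pro:formal}, a formal gauge transformation $e^{\hat\varphi}$ with $\hat\varphi(0)=0$ takes $\pi$ to some $\pi_g$. By Eq.~\eqref{eq:gauge}, $d\hat\varphi$ is the difference of the families $A$ belonging to $\pi$ and $\pi_g$, so it converges. Hence $\varphi=\kappa d\hat\varphi$ converges.

By Lemma~\ref{lem:poin}, $\hat\varphi-\varphi=d\psi$ for a formal series $\psi$. We have $d^2\psi=0$, and $(\pa_s+\pa_t-\pa_{s'}-\pa_{t'})\psi=0$. So $\varphi$ and $\hat\varphi$ have the same effect in Eq.~\eqref{eq:gauge}. Therefore the holomorphic gauge transformation $e^\varphi$ takes $\pi$ to $\pi_g$.
\end{proof}

\subsection{Consequences}

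Theorem~\ref{thm:main} and the nondegeneracy of $\aff(n)$~\cite{DZ1} give

\begin{cor}\label{cor:lin}
For $a,b\geq1$, the following conditions are equivalent.
\begin{enumerate}
\item $\fp(a,b)$ is formally nondegenerate.
\item $\fp(a,b)$ is analytically nondegenerate.
\item $a=1$ or $b=1$.
\end{enumerate}
\end{cor}

For coprime $a,b\geq2$, the Frobenius Lie algebra $\fp=\fp(a,b)$ is thus degenerate, although $H^j(\fp,\fp)=0$ for $j=0,1,2$. The smallest of these examples is $\fp(2,3)$, of dimension $18$. For real $g$, the structure $\pi_g$ is real analytic. Taking Taylor series shows that the split real form of $\fp(a,b)$ is also degenerate in the smooth category, for all $a,b\geq2$.

\begin{cor}
Let $a,b\geq2$ and $a+b\geq5$, and consider germs of holomorphic Poisson structures with linear part $\fp(a,b)$.
\begin{enumerate}
\item Two such germs are holomorphically isomorphic if they are formally isomorphic.
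\item A germ is linearizable if and only if its terms of degrees $2,\dots,7$ can be removed by a change of coordinates. The bound $7$ is sharp.
\item Up to isomorphism and multiplication of the bracket by a nonzero constant, the germs correspond bijectively to the isomorphism classes of the cubics $y^2=4x^3-g_2x-g_3$. The linear germ corresponds to the cuspidal cubic.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}.

For the second, the proof of Proposition~\ref{pro:formal} gives $g=0$ when the terms of degrees $2,\dots,7$ vanish. On the other hand, $\pi_{(0,1)}$ is linear through degree $6$ and is not linearizable.

For the third, the degree $N$ part of $\pi_g$ is weighted homogeneous of weight $N-1$ in $g$, where $g_2$ and $g_3$ have weights $4$ and $6$. Rescaling the coordinates therefore identifies $c\,\pi_g$ with $\pi_{(c^4g_2,\,c^6g_3)}$. This is the usual equivalence of Weierstrass cubics.
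\end{proof}

\end{document}
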